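\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\g}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\df}{def}
\title{On the maximum nilpotent orbit which meets a centralizer in the orthogonal and symplectic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every nilpotent element of an orthogonal or symplectic Lie algebra in characteristic $0$ we give an explicit formula for the maximum nilpotent orbit which meets its centralizer. For the general linear Lie algebra this orbit is given by an algorithm conjectured by Oblak and proved by Basili, so it is now determined in all the classical types. We deduce that the resulting map on nilpotent orbits is idempotent, which answers a question of Panyushev in types $B$, $C$ and $D$.

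\smallskip\noindent{\em Keywords:} commuting matrices, nilpotent orbits, classical Lie algebras, Hankel determinants.
\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $0$ and let $\g$ be the Lie algebra of a nondegenerate $\epsilon$-symmetric form on $K^n$. Thus $\g=\mathfrak{so}_n$ if $\epsilon=1$ and $\g=\mathfrak{sp}_n$ if $\epsilon=-1$. We fix a nilpotent $J\in\g$ with Jordan type $B$, and we write $f_i$ for the multiplicity of $i$ in $B$, with $f_0=0$. An integer $i\ge0$ is called \emph{orthogonal} if $(-1)^{i-1}=\epsilon$ and \emph{symplectic} otherwise. The reductive part of the centralizer of $J$ is the sum of the algebras $\mathfrak{so}_{f_i}$ for $i$ orthogonal and $\mathfrak{sp}_{f_i}$ for $i$ symplectic (see \cite{CM}).

It follows that the variety $\cN_B$ of the nilpotent elements of $\g$ which commute with $J$ is irreducible, and that the elements whose reductive components are regular nilpotent are dense in it. The Jordan type $Q(B)$ of a generic element of $\cN_B$ dominates the type of every element of $\cN_B$. It does not change when $K$ is enlarged, and we will enlarge $K$ freely.

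The same definition in $\mathfrak{gl}_n$ gives a partition $Q_{\mathfrak{gl}}(B)$. Its first part was found by Oblak \cite{Obl}, and Basili \cite{Bas} proved the following conjecture of Oblak.

\begin{theorem}[Basili]\label{basili}
Let $\omega$ be the maximum over $i\geq 1$ of $if_i+(i+1)f_{i+1}+2\sum_{j>i+1}f_j$. For an $i$ which attains it, let $\widehat B$ be obtained from $B$ by deleting the parts $i$ and $i+1$ and subtracting $2$ from the larger parts. Then $Q_{\mathfrak{gl}}(B)=(\omega,Q_{\mathfrak{gl}}(\widehat B))$.
\end{theorem}

Panyushev \cite{Pan} introduced the map $Q$ for all the semisimple Lie algebras, asked whether it is idempotent, and found its fixed points.

\begin{theorem}[Panyushev]\label{pan}
Grade the centralizer of $J$ by an $\mathfrak{sl}_2$-triple which contains $J$. Then $Q(B)=B$ if and only if the part of degree $0$ is toral and the part of degree $1$ is zero.
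\end{theorem}

Our aim is to compute $Q(B)$ for every $B$. An orthogonal part of $B$ is called \emph{double} if its multiplicity is even. Let $p_1>\dots>p_s\ge0$ be the parts of $B$ together with the numbers $i-1$ for $i$ double. The index $a$ is called a \emph{node} of \emph{level} $p_a$; it is orthogonal, symplectic or double if $p_a$ is. We set $n_a=f_{p_a}-1$ if $a$ is double and $n_a=f_{p_a}$ otherwise. So $n_a$ is odd for the orthogonal nodes and even for the symplectic ones. Let $a_1<\dots<a_\kappa$ be the double nodes. The symplectic nodes $a_k+1$ are called \emph{marked}. For real $m\ge0$ let
\[
e_a(m)=\begin{cases}\min(n_a,m)&\text{if $a$ is orthogonal,}\\
\min(n_a,m+1,2m)&\text{if $a$ is symplectic and not marked,}\\
\min(n_a,m-1)&\text{if $a$ is marked.}\end{cases}
\]
We define $E_0=0$, $E_1=e_1$ and
\begin{equation}\label{rec}
E_a(m)=\min\big(E_{a-1}(m)+e_a(m),\ E_{a-2}(m)+(p_{a-1}-p_a)m\big).
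\end{equation}
For integers $m\ge1$ we set
\begin{align*}
k_a(m)&=2E_a(m)-E_a(m-1)-E_a(m+1),\\
G_a(m)&=(p_a-1)m+E_a(m)+E_{a-1}(m).
\end{align*}
By (\ref{rec}) we have $G_1(m)\ge\dots\ge G_s(m)$.

We attach to $B$ a finite set of \emph{strands}. Each strand $l$ has a \emph{mass} $m_l\geq1$ and a \emph{weight} $w_l$, both integers, given by the following rule: \emph{the number of strands of mass $m$ and weight at least $w$ is $k_a(m)$, where $a$ is the last node with $G_a(m)\ge w$} (it is $0$ if there is no such node). Proposition \ref{roots} shows that this rule is consistent.

Let $I$ be a set of strands. If $\epsilon=1$, let $\df(I)$ be the number of even $m$ such that $I$ has an odd number of strands of mass $m$. If $\epsilon=-1$, let $\df(I)=0$. Finally we set $\nu_k=E_{a_k}(1)+k-1$ and
\begin{align*}
\tau(I)&=\sum_{l\in I}w_l-2\sum_{\{l,l'\}\subseteq I,\ l\neq l'}\min(m_l,m_{l'})-\df(I),\\
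U(I)&=\tau(I)+2\sum_{k=1}^{\kappa}\max(|I|-\nu_k,0).
\end{align*}

\begin{theorem}\label{main}
If $Q(B)=(q_1,q_2,\dots)$, then for every $j$
\[q_1+\dots+q_j=\max_{|I|\le j}U(I).\]
\end{theorem}

Among the strands of a given mass it is best to choose those of largest weight. The maximum is then found in polynomial time by treating the masses one after the other.

\begin{examples}
We write a strand as (mass, weight).

a) For $B=(3,3)$ in $\mathfrak{sp}_6$ the strands are $(1,4),(1,4)$, so $Q(B)=(4,2)$. Here $Q_{\mathfrak{gl}}(B)=(6)$ is itself the type of an element of $\mathfrak{sp}_6$. Hence $Q(B)$ is not obtained by collapsing $Q_{\mathfrak{gl}}(B)$.

b) For $B=(4,4,2,2)$ in $\mathfrak{so}_{12}$ the strands are $(2,8),(2,8)$. A single strand has $\df=1$, and $Q(B)=(7,5)$.

c) For $B=(9,5^2,3^3,1^7)$ in $\mathfrak{so}_{35}$ the levels are $9,5,4,3,1$ and the numbers $n_a$ are $1,1,0,3,7$. The strands are $(7,17)$, $(3,13)$, $(1,9)$, $(1,7)$, $(1,7)$, and $\nu_1=2$. The maxima are $17,24,31,34,35$, so $Q(B)=(17,7,7,3,1)$.
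\end{examples}

\begin{theorem}\label{idem}
Every part of $Q(B)$ is orthogonal and occurs at most twice. The map $Q$ is idempotent.
\end{theorem}

In $\mathfrak{gl}_n$, idempotency is due to Ko\v sir and Oblak \cite{KO}, and one inequality of Theorem \ref{basili} to Iarrobino and Khatami \cite{IK}. Irving, Ko\v sir and Mastnak \cite{IKM} later gave another proof of Theorem \ref{basili} and described the fibres of $Q_{\mathfrak{gl}}$; see the survey \cite{Kos}. We know of no earlier description of $Q$ for $\mathfrak{so}_n$ or $\mathfrak{sp}_n$. Valuations of matrices over $K[[t]]$ were applied to commuting Jordan types in \cite{BIK}. The shape of $\tau$, and the idea of decomposing $B$ into strands, come from the tau functions of box-ball systems \cite{KSY}, although we use no result of that theory. We do not treat the exceptional Lie algebras or positive characteristic.

In Section \ref{pres} we express the Jordan type of an element of $\cN_B$ through the residues of a matrix in two variables. In Section \ref{cont} we study one special matrix, whose roots correspond to the strands. In Section \ref{proof} we prove Theorem \ref{main}, and in Section \ref{other} we deduce Theorem \ref{idem}.

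\section{On a presentation of the commuting pairs}\label{pres}

\subsection{Admissible matrices}

Let $S=K[[x,t]]$, with maximal ideal $\mathfrak m$ and involution $\bar f(x,t)=f(-x,-t)$. Let $Y$ consist of the nodes and of one more index $a^\circ$ for each double node $a$, with $p_{a^\circ}=p_a$ and $n_{a^\circ}=1$. Let $\Pi=\operatorname{diag}(t^{p_y})_{y\in Y}$. A $Y\times Y$ matrix $\cM$ over $S$ is \emph{admissible} if it has the following properties, where $M=\cM\Pi^{-1}$.
\begin{itemize}
\item[a)] $\bar\cM^T=\epsilon\cM$, and $t^{\max(p_y,p_z)}$ divides $\cM_{yz}$.
\item[b)] In the diagonal block of $M(x,0)$ of any level, the row and the column of each index $y$ are divisible by $x^{n_y}$, and the determinant has order $\sum n_y$.
\end{itemize}
These are linear conditions together with open ones. Let $g_y$ be the standard basis of $S^Y$. We set $\Lambda=S^Y/MS^Y$ and $V=\Lambda/L$, where $L$ is generated by the $t^{p_y}g_y$. Expanding in $K((x))((t))$, we define
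\[\langle f,f'\rangle=\Res_x\Res_t\ \bar f^T\cM^{-1}f'.\]
If $C$ and $\Pi^{-1}C\Pi$ are invertible over $S$, replacing $\cM$ by $C\cM\bar C^T$ changes neither the module $V$ nor the form. We call this a \emph{congruence}.

\begin{lemma}\label{model}
The form is nondegenerate and $\epsilon$-symmetric on $V$. The operators $t$ and $x$ are skew-adjoint and nilpotent, and $t$ has type $B$. Every pair $(J,A)$ with $A$ in a dense subset of $\cN_B$ is isomorphic to $(t,x)$ for some admissible $\cM$.
\end{lemma}

\begin{proof}
Modulo $t$, the matrices $M$ and $\Pi^{-1}\cM$ are block triangular with the same diagonal blocks. By Weierstrass division their cokernels are free over $K[[t]]$, with basis $x^kg_y$, $0\le k<n_y$. Since $L$ is a quotient of the second cokernel, it is spanned by the $t^{p_y}x^kg_y$. So $t$ has type $B$ on $V$.

The form is well defined because $\cM^{-1}M$ has no negative powers of $x$ and $\cM^{-1}\Pi$ has no negative powers of $t$. Its symmetry follows from a). The pairing $\Res_x\bar f^T\cM^{-1}f'$ between $\Lambda$ and $L$ is perfect over $K[[t]]$: modulo $t$ it is block triangular, and its diagonal blocks are the residue pairings of the blocks in b). This gives nondegeneracy.

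Conversely, write $K^n$ as the cokernel of $H=\bigoplus_it^iH_i$ over $K[[t]]$, where $H_i$ is a constant invertible matrix of size $f_i$, $\bar H^T=-\epsilon H$, and the form is $\Res_t\bar f^TH^{-1}f'$. Lift $A\in\cN_B$ to a matrix $X$ over $K[[t]]$ with $XH+H\bar X^T=0$. Then $(x-X)H$ satisfies a), with $f_i$ indices of level $i$, and it defines the given module and form. Suppose that the reductive components of $A$ are regular. The component of level $i$ then has one Jordan block, or, if $i$ is double, two mutually orthogonal blocks of sizes $f_i-1$ and $1$. By a congruence we turn each block, modulo $t$, into the sum of an invertible matrix and a unit times a power of $x$. By a further congruence we split off the invertible parts, and we delete them. Adding a diagonal entry $t^{p_a}$ for each node with $n_a=0$ gives an admissible matrix.
\end{proof}

\subsection{The Jordan type of $x$}

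Let $P=\det M$ and let $(\phi_y)_{y\in Y}$ be the row of index $s$ of the adjugate of $M$. For $f\in S^Y$ we set $\phi(f)=\sum\phi_yf_y$. Pole orders always refer to $x$. If $f\in S$ and $t_l\in xK[[x]]$, we write $f(t_l)$ for $f(x,t_l)$.

\begin{lemma}\label{res}
Suppose that $P(0,t)$ has order $r$ and that $P$ has $r$ distinct nonzero roots $t_l\in xK[[x]]$, with $\phi_s(t_l)\ne0$. Let
\[
\sigma_l=\frac{t^{-p_s}}{\phi_s\,\partial_tP}(t_l),\qquad R(f,f')=\sum_l\sigma_l\ \overline{\phi(f)}(t_l)\ \phi(f')(t_l).
\]
\begin{itemize}
\item[i)] The sum of the $j$ largest Jordan blocks of $x$ on $V$ is the largest pole order of a minor of $R$ of size at most $j$. It suffices to take the minors on a set of generators of $\Lambda$ over $K[[x]]$.
\item[ii)] The series $t_{l^*}=-t_l(-x)$ is one of the roots, and $\sigma_{l^*}=-\epsilon\,\sigma_l(-x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The residue of $\cM^{-1}$ at $t_l$ has rank one, and its row of index $s$ is $t^{-p_s}\phi/\partial_tP$. By a) its column of index $s$ is $\pm t^{-p_s}\bar\phi/\partial_tP$, with a sign independent of $l$. Hence $R(f,f')$ is, up to sign, the sum of the residues of $\bar f^T\cM^{-1}f'$ at the $t_l$. By Weierstrass division, this sum plus the residue at $t=0$ belongs to $K[[x]]$. So $R$ is, up to sign and modulo $K[[x]]$, the nondegenerate pairing $\sum_{k\ge0}\langle f,x^kf'\rangle x^{-k-1}$ on $V$. The Smith normal form now gives i). For ii), we have $\bar P=\pm P$, and the involution multiplies $t^{-p_s}/(\phi_sP)$ by $\epsilon$.
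\end{proof}

\section{On a continuant associated to $B$}\label{cont}

\subsection{The matrix $\cM^*$ and its covers}

For nonzero parameters $\xi_a,\alpha_a,\beta_a,b_a\in K$ let
\[
D_a=\xi_ax^{n_a}+\begin{cases}\alpha_at&\text{if $a$ is orthogonal,}\\
\alpha_atx+\beta_at^2&\text{if $a$ is symplectic and not marked,}\\
\alpha_at/x&\text{if $a$ is marked.}\end{cases}
\]
We define the continuants $F_0=1$, $F_1=D_1$ and
\[F_a=D_aF_{a-1}-b_at^{p_{a-1}-p_a}F_{a-2}.\]
The continuant formed in the same way from the nodes $h+1,\dots,s$ is denoted by $F^h$.

Let $\cM^*$ be the admissible matrix with the following nonzero entries. At $(a,a)$ it has $t^{p_a}D_a$, without the term in $\alpha_a$ if $a$ is marked. At $(a^\circ,a^\circ)$ it has $t^{p_a}x$. At $(a,a+1)$, at $(a^\circ,a+1)$ and at the transposed positions it has constant multiples of $t^{p_a}$. Eliminating $a^\circ$ adds a multiple of $t/x$ to the entry of $M$ at $(a+1,a+1)$. So we can choose the constants in such a way that
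\begin{equation}\label{special}
P=x^\kappa F_s,\qquad \phi_s=x^\kappa F_{s-1}.
\end{equation}
The graph of $\cM^*$ is a tree. Hence, up to nonzero constants,
\begin{equation}\label{cof}
\phi_1=x^\kappa,\qquad \phi_{a^\circ}=x^{\kappa-1}F_a .
\end{equation}

A monomial of a continuant corresponds to a \emph{cover}. This is a division of the nodes into \emph{dimers} $\{a-1,a\}$ and \emph{monomers}, with a choice of a term of $D_a$ at each monomer $a$. The \emph{cost} of a cover is its degree in $t$.

A node is \emph{empty} if $n_a=0$ and \emph{large} if $n_a\ge2$. Two consecutive nonempty nodes are \emph{linked} if their levels differ by $1$, or if both are symplectic and their levels differ by $2$. The links divide the nonempty nodes into \emph{strings}. A dimer is \emph{weak} if its nodes are not linked. We can replace a weak dimer by monomers: $\xi_a$ at an empty node, and the last term of $D_a$ at any other node. This increases neither the cost nor the degree in $x$, and it lowers the latter if a nonempty marked node is involved.

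We take for $K$ a field with a valuation $v$ whose values are infinitesimal, for instance a field of Hahn series. We extend $v$ to $K((x))$ by $v(x)=1$, so that the standard part of $v$ is the order in $x$. We choose infinitesimals $0<\zeta_1\ll\dots\ll\zeta_s$, and we give the parameters nonzero values of pairwise different orders of magnitude, as follows.
\begin{itemize}
\item $v(\alpha_a)=\zeta_a$ if $a$ is marked, $v(\alpha_a)=-\zeta_a$ at the other symplectic nodes, and $v(\xi_a)=-\zeta_a$ if $n_a=1$.
\item The $b_a$ of the weak dimers have positive values, much smaller than $\zeta_1$.
\item All the other values are much smaller still.
\end{itemize}
The parameters are then algebraically independent over $\mathbb Q$. In the formulas below we omit the terms which are much smaller than $\zeta_1$.

A \emph{slope} is a value $\mu$ of $v(t)$ with positive standard part. A cover is \emph{optimal} at $\mu$ if its monomial has the least value. By the replacement above, an optimal cover has no weak dimer. By (\ref{rec}), the standard part of the least value for $F_a$ is $E_a$ at the standard part of $\mu$.

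Subtract $\mu$ from the value for each nonempty symplectic node. The dimers in a string then have value $0$, and the monomers at nonempty nodes are of three kinds.
\begin{itemize}
\item A \emph{bare} monomer is the term $\xi_ax^{n_a}$ at a large node. Its value is $n_a$ if $a$ is orthogonal and $n_a-\mu$ if $a$ is symplectic.
\item A \emph{unit} is the term $\xi_ax$ when $n_a=1$, or the term in $\alpha_a$ at a symplectic node. Its value is $-(1-\zeta_a)$ if $a$ is marked and $1-\zeta_a$ otherwise.
\item A \emph{loop} is the term $\alpha_at$ at an orthogonal node, or the term $\beta_at^2$. Its value is $\mu$.
\end{itemize}
In an optimal cover, a symplectic monomer has value at most that of the unit at the same node.

A \emph{kink} is a slope with more than one optimal cover. The values of the parameters are linearly independent over $\mathbb Q$, and three vertices of a cube are never collinear. So a kink has exactly two optimal covers, $\cC^+$ and $\cC^-$, where $\cC^+$ has the smaller cost. They differ at one empty node, or along one path in a string. The two \emph{ends} of this path are monomers, possibly at the same node. The values of the ends are equal if they belong to different covers and opposite if they belong to the same cover.

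\begin{lemma}\label{kinks}
Every kink is of one of the following types. We denote its standard part by $m$, and we single out a node $h$, its \emph{home}.
\begin{itemize}
\item[A1)] One end is a bare symplectic monomer $h$ of $\cC^+$. The other is a unit, or a bare orthogonal monomer of $\cC^+$.
\item[A2)] The ends are bare symplectic monomers $h<h'$ of $\cC^+$. They are not marked, and $m=n_h=n_{h'}$ is even.
\item[A3)] The ends are a bare orthogonal monomer $h$ of $\cC^+$ and a loop of $\cC^-$.
\item[B)] The ends are a unit $h$ and a loop of $\cC^-$, or the covers differ at an empty node $h$. The slope is $1-\zeta_h$.
\end{itemize}
The costs differ by $2$ in type A2. In the other types they differ by $1$ and $m$ is an odd integer. The slopes of type A are greater than $1$, and distinct kinks of type B have distinct homes.
\end{lemma}

\begin{proof}
The coefficient of $\mu$ in the value of an end is $-1$, $0$ or $1$, and these coefficients give the difference of the costs, which is positive. Besides the listed cases this leaves the following ones.

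Two loops, or a loop and a bare orthogonal monomer of $\cC^-$, give no slope with positive standard part. A bare symplectic monomer $h$ of $\cC^+$ has value $n_h-\mu\le1-\zeta_h$. This value cannot be that of a bare orthogonal monomer of $\cC^-$, which is at least $3$. Nor can it be that of a loop, since then $n_h=2\mu<2$.

In type A2 the two values are opposite integers smaller than $1$, so they are $0$. This excludes the marked nodes. The claims on $m$ and on the slopes follow from the list of values. In type B a positive unit belongs to $\cC^+$, while the term $\alpha_ht/x$ belongs to $\cC^-$. So no kink below $1$ reverses this change, and a home occurs only once.
\end{proof}

In particular no end is a bare monomer of $\cC^-$. Hence, as the slope decreases, \emph{a large node which has ceased to be bare never becomes bare again}.

Lemma \ref{kinks} also applies to each $F_a$. So $E_a$ is linear between consecutive integers, and $k_a(m)$ is the drop of its derivative at $m$. The number $-E_a(0)$ counts the marked nodes among $1,\dots,a$. Therefore $F_s$ has
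\[r=E_s(1)+\kappa\]
roots of positive order in $x$, and $P(0,t)$ has order $r$.

For a kink with home $h$, consider the optimal cover in which $h$ is a monomer (bare in type A; a unit or $\alpha_ht/x$ in type B). Let $c'$ and $c''$ be its costs on the nodes before $h$ and after $h$. These two parts are the only optimal covers for $F_{h-1}$ and $F^h$, since otherwise the kink would have a third optimal cover.

\begin{lemma}\label{cost}
\begin{itemize}
\item[i)] Let $\cC$ be an optimal cover of an interval of nodes at a slope $\mu>1$. Let $\cC'$ be a cover of that interval whose bare nodes are all bare in $\cC$. Then the cost of $\cC'$ is at least the cost of $\cC$ plus the number of symplectic nodes which are bare in $\cC$ and not in $\cC'$.
\item[ii)] The number $p_h-2c''$ is at least $0$ in type B, at least $1$ in types A1 and A3, and at least $3$ in type A2.
\end{itemize}
\end{lemma}

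\begin{proof}
Let $\cC$ be as in i), or let it be the optimal cover of $F^h$ at a kink of type B. In both cases the value of every unit lies strictly between $-\mu$ and $\mu$. So the loops of $\cC$ are orthogonal, and the empty nodes carry $\xi_a$. The cost of $\cC$ is the number of its loops plus the number of large symplectic nodes which are not bare.

Two consecutive monomers of a string can be removed by shifting the dimers between them, so their values have sum at most $0$. Every monomer has value greater than $-\mu$. Hence a loop is the only monomer of its string. That string has odd length, and the monomer can be moved to any odd position. So all the nodes in odd positions, including the first and the last, are large and orthogonal.

For i) we may remove the weak dimers of $\cC'$. In a string where $\cC$ has a loop, $\cC'$ has a monomer in an odd position. It is not bare, so it is a loop. Counting as above gives the claim.

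For ii), assign a level to each unit of $c''$. To a large symplectic node which is not bare assign its own level. To a loop assign the level next to its string: the one above if $\epsilon=1$, the one below if $\epsilon=-1$. These levels are distinct and symplectic. They lie in $[1,p_h]$ if $\epsilon=1$ and in $[1,p_h-1]$ if $\epsilon=-1$. In both cases there are $\lfloor p_h/2\rfloor$ possible levels, so $p_h-2c''\ge0$.

In type A the string of $h$ has no loop of $\cC^+$. Suppose that $p_h$ is even. If $\epsilon=1$, then $h$ is symplectic and the level $p_h$ is not assigned. If $\epsilon=-1$, the type is A3. The string of $h$ then contains a loop of $\cC^-$, so it ends with an orthogonal node, and the level just below it is not assigned. Thus $p_h-2c''\ge1$ in all cases of type A. In type A2 the level of $h'$ is one more unassigned level.
\end{proof}

\subsection{The roots of $F_s$}

At a kink the dominant part of $F_s$ is a binomial. So the $r$ roots $t_l$ of positive order lie in $xK[[x]]$, and those of equal order have distinct leading coefficients. A kink of type A2 has two roots $t_l,t_{l^*}$. Every other kink has one root, with $l^*=l$. Let
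\[\rho_l=\frac{t^{-p_s}}{F_{s-1}\,\partial_tF_s}(t_l),\]
so that $\sigma_l=x^{-2\kappa}\rho_l$ by (\ref{special}).

\begin{proposition}\label{roots}
The $\rho_l$ are well defined, and the pairs (order of $t_l$, pole order of $\rho_l$) are the strands of $B$. If $m_l$ is even, then $w_l=w_{l^*}$ is even. If $m_l$ is odd, then $w_l$ is orthogonal.
\end{proposition}

\begin{proof}
Let $h$ be the home of the kink of $t_l$ and let $\mu$ be its slope. At a root of $F_s$ the recursion gives $F_{s-1}F^h=F_{h-1}t^{p_h-p_s}\prod_{a>h}b_a$. The continuants $F_{h-1}$ and $F^h$ each have one dominant monomial, so they do not vanish at $t_l$, and
\begin{equation}\label{rho}
\rho_l=\frac{t^{-p_h}F^h}{F_{h-1}\,\partial_tF_s\,\prod_{a>h}b_a}(t_l).
\end{equation}
The value of $\partial_tF_s(t_l)$ is the optimal value minus $\mu$. If $e$ is the value of the chosen term of $D_h$, before the subtraction of $\mu$, we get
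\begin{equation}\label{weight}
-v(\rho_l)=(p_h-1)\mu+e+2v(F_{h-1}(t_l)).
\end{equation}
The standard part of $e$ is $E_h(m)-E_{h-1}(m)$. So the pole order of $\rho_l$ is $G_h(m)$.

Suppose that $G_a(m)>G_{a+1}(m)$. This means that $E_{a+1}(m)<E_{a-1}(m)+(p_a-p_{a+1})m$. Then no optimal cover at a slope with standard part $m$ contains the dimer $\{a,a+1\}$. So the kinks of $F_s$ with standard part $m$ and home at most $a$ are those of $F_a$, and they account for $k_a(m)$ roots. The same is clear for $a=s$. This is the rule which defines the strands.

In type A2 the standard part of $e$ is $m$, so (\ref{weight}) shows that $w_l$ is even. For odd $m$ the parity follows from Lemma \ref{res} ii).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The Hankel determinants}

For a set $I$ of strands we write $\rho_I=\prod_{l\in I}\rho_l$, and $\Delta(t_I)$ for the Vandermonde determinant of the $t_l$, $l\in I$. Let $\tau_j=\max_{|I|=j}\tau(I)$. The first lemma holds for any series $t_l\in x^{m_l}K[[x]]$ and $\rho_l\in x^{-w_l}K[[x]]$ which, for even $m_l$, satisfy $t_{l^*}=-t_l(-x)$ and $\rho_{l^*}=-\epsilon\rho_l(-x)$, with $w_l=w_{l^*}$ even.

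\begin{lemma}\label{sums}
Let $W\in K[u_1,\dots,u_j][[x]]$ be symmetric in the $u_i$. Let $\mathcal I$ be a family of sets of $j$ strands which is stable under applying $*$ to all the strands of any one even mass. Then the pole order of
\[\sum_{I\in\mathcal I}\rho_I\,\Delta(t_I)^2\,W(x,t_I/x)\]
is at most $\max_{I\in\mathcal I}\tau(I)$.
\end{lemma}

\begin{proof}
Fix $I$, put $u_l=t_l/x$, and let $j_m$ be the number of its strands of mass at least $m$. In a monomial of $\Delta(u_I)^2W$, let $A_m$ be the total degree in the variables of mass at least $m$. Then $A_m\ge j_m(j_m-1)$. The monomial contributes a term of order at least
\[-\sum_{l\in I} w_l+j(j-1)+\sum_{m\ge2}A_m .\]
Since $2\sum\min(m_l,m_{l'})=\sum_{m\ge1}j_m(j_m-1)$, this proves the claim for $\epsilon=-1$.

Let $\epsilon=1$, and let $m$ be even with $j_m-j_{m+1}$ odd. If $A_m-A_{m+1}$ is odd, then $A_m$ or $A_{m+1}$ exceeds its lower bound. If it is even, applying $*$ to the strands of mass $m$ changes the sign of the leading coefficient of their factor. So, after summing over the orbit of $I$ under these involutions, each such $m$ raises the order by at least one.
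\end{proof}

We return to the roots and residues of Section \ref{cont}. By Heine's formula, the next sum is the Hankel determinant of the moments $\sum_l\rho_lt_l^k$.

\begin{proposition}\label{hankel}
For $0\le j\le r$ the pole order of $\sum_{|I|=j}\rho_I\Delta(t_I)^2$ is exactly $\tau_j$.
\end{proposition}

\begin{proof}
Order the kinks by decreasing slope. Let $Z$ be an initial segment of the kinks of type A, with $c$ roots in all. The optimal cover just below $Z$ has cost $c$. Set $\xi_a=0$ at every large node which is not bare in this cover. By Lemma \ref{cost} i), $F_s$ becomes divisible by $t^c$. The optimal covers at the later kinks do not involve these $\xi_a$. So the later kinks are unchanged, and by (\ref{weight}) so are their weights. For the roots of these kinks let
\[T_Z(i,j)=\sum_{|I|=j}\Delta(t_I)^2\prod_{l\in I}\rho_lt_l^{2i}.\]
We prove by descending induction on $Z$ that, for $0\le i\le c$, its pole order is
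\[\tau^*=\max_{|I|=j}\Big(\tau(I)-2i\sum_{l\in I}m_l\Big).\]
The proposition is the case $Z=\emptyset$. By Lemma \ref{sums}, applied to the $\rho_lt_l^{2i}$, the pole order is at most $\tau^*$.

\smallskip
{\em First step: only kinks of type B remain.} All the masses are $1$, so it suffices to show that distinct sets $I,I'$ give terms of distinct values. Let $l$ be the root of least slope in their symmetric difference, say $l\in I$, and let $h$ be its home. A root with slope $\mu$ contributes $-v(\rho)-2\mu i'$ to minus the value, where $i'$ is $i$ plus the number of chosen roots of larger slope.

The roots of smaller slope than $l$ contribute equally for $I$ and $I'$. Those of larger slope have their homes before $h$. By (\ref{weight}), their contributions differ from integers by much less than $\zeta_h$.

For $l$ itself we have $\mu=1-\zeta_h$ and $e=\iota\mu$. Here $\iota=1$ if $h$ is orthogonal, $\iota=0$ if $h$ is marked, and $\iota=2$ otherwise. So the coefficient of $-\zeta_h$ in its contribution is
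\[p_h-1+\iota+2c'-2i'.\]
The cost of $\cC^+$ is $c'+c''$ if $\iota\le1$ and $c'+c''+1$ if $\iota=2$. It equals $c$ plus the number of remaining roots of larger slope. One of those roots lies in $I'\setminus I$, so $i'$ is smaller than this cost. The coefficient is therefore at least $p_h+1-2c''$, which is positive by Lemma \ref{cost} ii). Hence the two values differ.

\smallskip
{\em Second step: a deformation of the next kink.} Suppose that the kink after $Z$ has type A, home $h$, mass $m$ and $k\in\{1,2\}$ roots. Then $c=c'+c''$. We multiply $\xi_h$, and in type A2 also $\xi_{h'}$, by an indeterminate $\theta$. This does not change the pole order of $T=T_Z(i,j)$, because its coefficients are rational functions of algebraically independent parameters.

Substitute $\theta t$ for $t$. Then $F_{h-1}$, $F^h$ and $F_s$ become divisible by $\theta^{c'}$, $\theta^{c''+k-1}$ and $\theta^{c+k}$ respectively. This follows from Lemma \ref{cost} i), applied to $\cC^+$ and its two parts, and in type A3 also to $\cC^-$. The dominant monomials have exactly these degrees in $\theta$. By Hensel's lemma the $k$ roots of the kink lie in $\theta x^mK[[\theta,x]]$. By (\ref{rho}) they satisfy
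\[\rho_lt_l^{2i}\in\theta^{-N}x^{2im-w_l}K[[\theta,x]],\qquad N=p_h+2c'-2i .\]
Since $i\le c$, Lemma \ref{cost} ii) gives $N\ge1$, and $N\ge3$ in type A2. The dominant monomials at the later kinks do not contain $\theta$. So the later roots lie in $x^{m_l}K[[\theta,x]]$ and their residues in $x^{-w_l}K[[\theta,x]]$.

Write $T=T_0+\dots+T_k$, where $T_q$ is the sum over the sets $I$ which contain $q$ roots of the kink. Then
\begin{equation}\label{split}
T_q=\theta^{-N_q}\big(Y_q\,T'(i+q,j-q)+O(\theta)\big),\qquad N_0=0,\ N_1=N,\ N_2=2N-2 .
\end{equation}
Here $Y_q$ is the leading coefficient in $\theta$ of the analogous sum over the roots of the kink alone, and $T'$ is the sum over the later roots at $\theta=0$. The exponents $N_0,\dots,N_k$ increase strictly.

If the kink has type A1 with a bare orthogonal end, we also let the $\xi$ of that end tend to $0$; the later dominant monomials do not contain it. In all cases $T'$ then becomes the sum attached to the next initial segment. So by induction its pole order is at least the predicted one.

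\smallskip
{\em Third step: the factors $Y_q$.} We claim that $Y_q$ has pole order $\tau(I_0)-2iqm$, where $I_0$ is a set of $q$ roots of the kink. This is clear unless $k=2$ and $q=1$, since otherwise $Y_q$ is a single product.

In that case the leading coefficients in $\theta$ of $F_{h-1}$, $F^h$ and $F_s$ have the form
\[Ct^{c'},\qquad t^{c''}(B_0+B_1t),\qquad t^c(A_0+A_1t+A_2t^2),\]
with $A_0=\xi_hx^mCB_0$. By (\ref{rho}) and the residue theorem, $CY_1$ is a nonzero constant times the coefficient of $t^{N-1}$ in
\[\frac{B_0+B_1t}{A_0+A_1t+A_2t^2}.\]
Give $t$ the order $m$. Then $A_0$ and $A_2t^2$ have the same order. Since $m$ is even and each continuant is even or odd under the involution, the ratios $A_1t/A_0$ and $B_1t/B_0$ have order at least $1$.

If $\epsilon=-1$, then $N$ is odd and the leading term is $B_0A_0^{-1}(-A_2/A_0)^{(N-1)/2}$. There is no cancellation. If $\epsilon=1$, then $N$ is even. Up to terms of higher order the coefficient is then
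\[\frac{B_0}{A_0}\Big(-\frac{A_2}{A_0}\Big)^{N/2-1}\Big(\frac{B_1}{B_0}-\frac N2\,\frac{A_1}{A_0}\Big).\]
The parameter $\alpha_h$ does not occur in $A_0$, $B_0$ or $B_1$, and it occurs in $A_1t/A_0$ only through the term $\alpha_htx/(\xi_hx^m)$. This term has order $1$. So the pole order drops by exactly $1$, as claimed.

\smallskip
{\em Fourth step: conclusion.} Among the sets $I$ which attain $\tau^*$, choose one with the largest number $q$ of roots in the kink. Suppose that $k=2$ and $q=1$. Then $I$ does not contain exactly one root of any other kink of mass $m$. Otherwise, completing either of the two pairs and emptying the other would give two sets whose values have average $\tau^*$. Both would attain $\tau^*$, contrary to the choice of $q$.

So in all cases $\df(I)$ is the sum of the defects of its part in the kink and of its remaining part. By the second and third steps, $Y_qT'(i+q,j-q)$ has pole order at least $\tau^*$. By Lemma \ref{sums}, $T_q$ has pole order at most $\tau^*$, and $T_{q'}$ has pole order less than $\tau^*$ for $q'>q$. By (\ref{split}), $T_{q'}$ has no term in $\theta^{-N_q}$ for $q'<q$. Hence the coefficient of $\theta^{-N_q}x^{-\tau^*}$ in $T$ is not zero.
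\end{proof}

\subsection{The orders of the entries of a reduced matrix}

An admissible matrix is \emph{reduced} if $\cM_{ya}=0$ whenever $a$ is a node, $p_y<p_a$ and $y\ne a+1$. The matrix $\cM^*$ is reduced. For a real $\mu\ge1$ let $v_\mu$ be the order on $S$ with $v_\mu(x)=1$ and $v_\mu(t)=\mu$. Writing $E_a$ for $E_a(\mu)$, we set
\[\delta(a)=E_{a-1},\qquad\delta(a^\circ)=E_a-1,\qquad\delta'(a)=\delta'(a^\circ)=E_a .\]

\begin{lemma}\label{pot}
If $\cM$ is reduced, then $v_\mu(M_{yz})\ge\delta'(z)-\delta(y)$. Consequently $v_\mu(P)\ge E_s+\kappa$ and $v_\mu(\phi_y)\ge\kappa+\delta(y)$.
\end{lemma}

\begin{proof}
Let $a$ be double and let $b>a$. Then
\begin{equation}\label{ineq}
E_b\ge E_a,\qquad E_b\ge E_a+1\ \text{ if $b$ is orthogonal},\qquad E_b\le E_a+(p_a-p_b)\mu-1 .
\end{equation}
The first two follow by induction from (\ref{rec}): we have $E_a\le E_{a-1}+\mu$, all the $e_b$ are nonnegative, and $e_b\ge1$ for $b$ orthogonal. The third follows for $b=a+1$ from $e_{a+1}\le\mu-1$. For $b=a+2$ it follows from $e_{a+2}\le(p_{a+1}-p_{a+2})\mu$. For larger $b$ it follows from the case $b-2$ and (\ref{rec}).

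For any node $a$ the entry $M_{aa}$ lies in $(x^{n_a},t)$, and it is even if $a$ is symplectic. So $v_\mu(M_{aa})\ge e_a\ge E_a-E_{a-1}$. At $(a+1,a)$ the bound is $0$, and at $(a-1,a)$ it follows from (\ref{rec}). At $(a,a^\circ)$ and $(a^\circ,a)$ the order is at least $e_a\ge\max(1,E_a-E_{a-1})$, and at $(a^\circ,a^\circ)$ it is at least $1$. For $p_y<p_a$, the bound at $(y,a^\circ)$ follows from the first two inequalities in (\ref{ineq}), and the bound at $(a^\circ,y)$ from the third. The other entries are zero.

The bounds on $P$ and $\phi_y$ follow because $\sum_y(\delta'(y)-\delta(y))=E_s+\kappa$ and $\delta'(s)=E_s$.
\end{proof}

By (\ref{ineq}) we have $\nu_{k+1}\ge\nu_k+2$ and $\nu_\kappa<r$, and by (\ref{rec}) we have $\nu_1\geq1$. For $0\le i<r$ let
\[d_i=i-\#\{k:\nu_k\le i\}.\]
This sequence is nondecreasing. It consists of the numbers $0,\dots,E_s(1)-1$ together with the numbers $E_{a_k}(1)-1$, and it takes no value three times. Moreover
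\begin{equation}\label{U}
\max_{|I|=j}U(I)=\tau_j+j(j-1)-2(d_0+\dots+d_{j-1}).
\end{equation}

\subsection{The maximum partition in $\cN_B$}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Lower bound.} We apply Lemma \ref{res} to $\cM^*$. For $0\le i<r$ let $k$ be the number of the $\nu$'s which are at most $i$. We set $z_i=t^ig_1$ if $k=0$ and $z_i=t^{i-\nu_k}g_{a_k^\circ}$ otherwise.

The series $F_{a_k}(x,xu)$ has order $E_{a_k}(1)$ in $x$. Its leading coefficient is a polynomial in $u$ of degree $E_{a_k}(1)-E_{a_k}(0)=\nu_k$. So by (\ref{cof}) we have $\phi(z_i)(x,xu)=x^{\kappa+d_i}\varphi_i$, where $\varphi_i$ is, modulo $x$, a polynomial in $u$ of degree exactly $i$. By the Cauchy--Binet formula, the minor of $R$ on $z_0,\dots,z_{j-1}$ is
\begin{equation}\label{minor}
x^{2(d_0+\dots+d_{j-1})-j(j-1)}\sum_{|I|=j}\rho_I\,\Delta(t_I)^2\,W(x,t_I/x),
\end{equation}
where $W$ is symmetric and is a nonzero constant modulo $x$. By Proposition \ref{hankel} and Lemma \ref{sums} the sum has pole order $\tau_j$. By (\ref{U}) and Lemma \ref{res} we get $q_1+\dots+q_j\ge U(I)$ whenever $|I|\le j$.

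\smallskip
{\em Upper bound.} By Lemma \ref{model} it suffices to bound the Jordan type for every admissible $\cM$. We may replace $\cM$ by $\cM^*+\theta(\cM-\cM^*)$ with an indeterminate $\theta$, because the type at $\theta=1$ is dominated by the generic type.

After this replacement we can reduce $\cM$ by congruences. For $a=1,\dots,s-1$ in turn, use the entry at $(a+1,a)$ to clear the other entries of column $a$ at the levels below $p_a$. The pivots are $t^{p_a}$ times units, since this is so at $\theta=0$. These operations preserve admissibility. We enlarge $K$ and make the replacement once more. Thus we may assume that $\cM$ is a reduced matrix over $K[[\theta]]$ which is $\cM^*$ at $\theta=0$.

By Lemma \ref{pot}, $P(0,t)$ still has order $r$, and $P$ has the same Newton polygon for the slopes $\mu\geq1$ as at $\theta=0$. By Hensel's lemma the roots lift to $t_l\in x^{m_l}K[[\theta,x]]$. The order of $\partial_tP(t_l)$ is unchanged, and the order of $\phi_s(t_l)$ is at most its order at $\theta=0$. So $\rho_l=x^{2\kappa}\sigma_l$ has pole order at most $w_l$. By Lemma \ref{res} ii), Lemma \ref{sums} applies to these series over an algebraic closure of $K((\theta))$.

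Now take $\mu=1$ and give $g_y$ the degree $\delta(y)$. By Lemma \ref{pot}, column $z$ of $M(0,t)$ has degree at least $\delta'(z)$. The homogeneous parts of these degrees form a matrix whose determinant is a nonzero multiple of $t^r$. Its cokernel has Hilbert series
\[\frac{\sum_y\lambda^{\delta(y)}-\sum_y\lambda^{\delta'(y)}}{1-\lambda}=\sum_{i=0}^{r-1}\lambda^{d_i}.\]
So $\Lambda$ is generated over $K[[x]]$ by homogeneous vectors of degrees $d_0,\dots,d_{r-1}$. By Lemma \ref{pot}, $\phi$ maps the generator of degree $d_i$ into $\mathfrak m^{\kappa+d_i}$.

By the Cauchy--Binet formula, every minor of size $j$ of $R$ on these generators has the form (\ref{minor}) for some symmetric $W$. By Lemma \ref{sums} and (\ref{U}), its pole order is at most $\max_{|I|=j}U(I)$. Lemma \ref{res} completes the proof.
\end{proof}

\section{The image of the map $Q$}\label{other}

\begin{proof}[Proof of Theorem \ref{idem}]
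If $q_j>0$, the maximum in Theorem \ref{main} is attained with $|I|=j$, so $q_1+\dots+q_j$ is given by (\ref{U}). By the parities in Proposition \ref{roots}, $\tau(I)$ is even if $\epsilon=-1$, and $\tau(I)\equiv|I|\pmod 2$ if $\epsilon=1$. Hence every part of $Q(B)$ is orthogonal.

For the matrix $\cM^*$, consider the $r\times r$ Hankel matrix with entries $\sum_l\rho_l(t_l/x)^{i+i'}$, $0\le i,i'<r$. By Lemma \ref{sums} and Proposition \ref{hankel}, the largest pole order of its minors of size $j$ is $\tau_j+j(j-1)$. By the Smith normal form this is a concave function of $j$. So (\ref{U}) gives
\[q_j-q_{j+1}\ge2(d_j-d_{j-1})\qquad\text{if }q_{j+1}>0 .\]
The sequence $d_i$ takes no value three times, so no part of $Q(B)$ occurs three times.

Consider an element of $\g$ of type $Q(B)$. The degree $0$ part of its centralizer is a sum of copies of $\mathfrak{so}_1$ and $\mathfrak{so}_2$, so it is toral. The degree $1$ part is zero because all the parts of $Q(B)$ have the same parity. By Theorem \ref{pan} we get $Q(Q(B))=Q(B)$.
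\end{proof}

\end{document}
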